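# Exact Error Exponents of Parameter Modulation–Estimation for Some Discrete Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random parameter $U$ is modulated onto $n$ uses of a discrete memoryless channel and estimated at the output. We study the best exponential decay rate $\mathcal E(\rho)$ of $\mathbf E|\hat U-U|^\rho$, and whether quantization followed by channel coding attains it. Our main result is an exact formula. For every binary erasure channel with erasure probability $\epsilon\ge1/2$,
$$\mathcal E(\rho)=\frac{\rho}{1+\rho}\ln\frac{2}{1+\epsilon}$$
on an explicit interval of $\rho$, whose endpoints tend to $1/\ln2-1$ and $1$ as $\epsilon\to1$. Separation is therefore exactly optimum there. We then show that this is not a general law. Two-layer superposition coding strictly outperforms separation on every binary symmetric channel, for every $\rho$ up to the value associated with the critical rate. We also find the exact exponent of the pentagon channel for all $\rho\ge1.441$, and show that a $d$-dimensional parameter has exponent exactly $\mathcal E(\rho/d)$.

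## 1 Introduction

Suppose that a real parameter $u$ is mapped to an input vector $\mathbf x(u)$ of a discrete memoryless channel (DMC),
$$p(\mathbf y|\mathbf x)=\prod_{i=1}^np(y_i|x_i),$$
and is then estimated from $\mathbf y$. If both the modulator and the estimator may be chosen freely, at what rate can the moments of the estimation error decay? Is anything lost by quantizing $u$ and protecting its index with a good channel code?

These are the discrete versions of the classical questions on waveform communication [2, Chap. 8]. They differ from channel coding questions because the leading digits of $u$ matter much more than the later ones. A converse must therefore apply to every code that protects the digits unequally.

For the Gaussian channel with unlimited bandwidth, Burnashev [3] found the exact exponent of all moments of order $\rho\ge2$. For DMC's, Merhav [1] proved an upper bound in terms of Gallager's function and a lower bound based on separation. These agree asymptotically as $\rho\to0$ and as $\rho\to\infty$, but leave a gap in between. Como, Fagnani and Zampieri [5] gave bounds for a sequential version of the problem. Weinberger and Merhav [4], who treated band-limited Gaussian channels, proposed superposition coding as a way of improving the lower bound, but did not establish an improvement. Chung et al. [6] showed that superposition helps on the binary symmetric channel (BSC) when the quantization rate is prescribed. We know of no published case where the optimum exponent of a fixed DMC is determined at a finite $\rho>0$, apart from the trivial one where the zero-error capacity equals the capacity.

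In this paper we determine the exponent in two such cases, and we show that the answer to the separation question depends on the channel.

- For the binary erasure channel (BEC) with $\epsilon\ge1/2$, the lower bound of [1] is the true exponent on an interval of $\rho$ (Theorem 1). This is our main result.
- For a wide class of channels, including all BSC's, the true exponent is strictly larger than that of separation on a range of $\rho$ (Theorem 2).
- For the pentagon channel, the exponent is $\frac\rho2\ln5$ for all $\rho\ge1.441$, which includes the mean square error (Theorem 3).

We do not obtain a formula for every DMC and every $\rho$. In particular, the mean square error exponent of a scalar parameter remains open for both the BEC and the BSC.

Section 2 fixes the notation. Sections 3, 4 and 5 present and discuss the three theorems, and Section 6 treats vector parameters. The proofs are in the appendices.

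## 2 Notation Conventions and Problem Formulation

Random variables are written in capital letters and their values in lower case. We write $M^j=(M_1,\ldots,M_j)$. Logarithms are natural, $D(\cdot\|\cdot)$ is the Kullback–Leibler divergence, and $D(a\|\theta)$, for numbers $a$ and $\theta$, is its binary version. For $|b|\le1$, let
$$\phi(b)=\sum_{l\ge1}\frac{b^{2l}}{2l(2l-1)},\qquad h(b)=\ln2-\phi(b).$$
Thus $h(b)$ is the entropy of a $\pm1$ variable with mean $b$.

Let $U$ be uniform on $[-1/2,+1/2]$. A modulator is a measurable map $f_n$ from this interval to $\mathcal X^n$, and an estimator is a map $g_n$ from $\mathcal Y^n$ back to the interval. With $\hat U=g_n(\mathbf Y)$, the exponents $\overline{\mathcal E}(\rho)$ and $\underline{\mathcal E}(\rho)$ are the limit superior and the limit inferior of
$$-\frac1n\ln\inf_{f_n,g_n}\mathbf E|\hat U-U|^\rho.$$
Both are nondecreasing in $\rho$. When they agree, we write $\mathcal E(\rho)$.

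Gallager's function [10] is
$$E_0(\lambda,q)=-\ln\sum_y\Big[\sum_xq(x)p(y|x)^{1/(1+\lambda)}\Big]^{1+\lambda},\qquad E_0(\lambda)=\max_qE_0(\lambda,q).$$
Let $E(R)$ be the reliability function. A uniform quantizer of rate $R$, followed by an optimum channel code, guarantees the exponent $\min\{\rho R,E(R)\}$. We call
$$E_s(\rho)=\sup_R\min\{\rho R,E(R)\}$$
the *separation exponent*. Random codes give [1]
$$\underline{\mathcal E}(\rho)\ge\frac{\rho E_0(\lambda)}{\lambda+\rho},\qquad0<\lambda\le1.\tag{1}$$

## 3 The Exact Exponent of the Binary Erasure Channel

Consider the BEC with erasure probability $\epsilon\in[1/2,1)$. Let $c=(1-\epsilon)/(1+\epsilon)$, so that $E_0(1)=\ln(1+c)$ and the critical rate is $c\ln2$. For $0\le\gamma\le c$, define
$$a=\frac{c-\gamma}{1-\gamma},\qquad R_\gamma=a\ln2+(1-a)\phi(\sqrt\gamma),\qquad\rho_\gamma=\frac{\ln(1+c)}{R_\gamma}-1.\tag{2}$$
We have $R_\gamma=\ln2-(1-c)[\phi(1)-\phi(\sqrt\gamma)]/(1-\gamma)$, and $\phi(\sqrt\gamma)$ is strictly convex in $\gamma$. Hence $\rho_\gamma$ is strictly increasing. Its value at $\gamma=0$ is the critical moment of [1],
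$$\rho_+=\frac{\ln(1+c)}{c\ln2}-1\in(0.245,\,0.443).$$
Its value at $\gamma=c$ is at least $1-2c$, since $\phi(\sqrt c)\le c/2+c^2/8$. So the equation $\rho_\gamma=1-16\gamma$ has a unique root in $(0,c)$. Let $\rho_*$ be the corresponding value of $\rho_\gamma$. Then $\rho_*>\max\{\rho_+,1-16c\}$.

Our main theorem (proved in Appendices A and B) states that no modulator can improve on (1) between these two points.

**Theorem 1.** *For the BEC with $1/2\le\epsilon<1$, and for every $\rho\in[\rho_+,\rho_*]$,*
$$\mathcal E(\rho)=\frac{\rho}{1+\rho}\ln\frac{2}{1+\epsilon}.$$

The following table illustrates the range.

| $\epsilon$ | $[\rho_+,\rho_*]$ contains |
|---|---|
| 0.5 | $[0.25,\,0.27]$ |
| 0.9 | $[0.41,\,0.60]$ |
| 0.99 | $[0.44,\,0.92]$ |

For $\epsilon=0.9$ and $\rho=1/2$, the exponent is $0.0171$, whereas the upper bound of [1] is $0.0297$. We have not optimized the constants $1/2$ and $16$.

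Let us explain the idea of the converse. The rate $R_\gamma$ is the capacity of a virtual channel that reveals its input with probability $a$, and otherwise passes it through a weak BSC. We show that all digits of a good modulator must be decodable over this virtual channel. If some digit were not, two samples from the posterior would form a confusable pair. A change of measure would then make that digit too unreliable on the true channel.

There are two difficulties. First, a late digit is allowed a small error exponent. The cost of the change of measure must therefore be proportional to the number of *remaining* digits, and not to $n$. We arrange this by adapting the change of measure, symbol by symbol, to the current posterior.

Second, a tight bound must count exponentially many confusable pairs, whose error events may overlap. We express the overlap as an equivocation of the later digits over certain Z-channels. A single induction, from the last digit to the first, then proves decodability over these Z-channels and over the weak BSC together.

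The split into an observed part and a pairwise test goes back to the straight-line bound [7]. Posterior sampling over a virtual BEC or BSC is how Alrabiah and Guruswami [8] recover the Plotkin and Elias bounds. For ordinary channel coding over the BSC, tightness of the random coding exponent at some rates below the critical rate is due to Barg and McGregor [9].

## 4 Lower Bound Based on Superposition Coding

We now turn to a general DMC of positive capacity. Suppose that $E_0(\lambda,q)/(\lambda+\rho)$, as a function of $\lambda>0$ and $q$, is maximized by a pair with $\lambda\le1$. This is the case where separation operates at or above the critical rate. The random coding and sphere-packing bounds then give
$$E_s(\rho)=\rho R,\qquad R=\frac{E_0(\lambda,q)}{\lambda+\rho}.$$
On the support of $q$, define
$$V(y|x)=e^{E_0(\lambda,q)}\,p(y|x)^{1/(1+\lambda)}\alpha(y)^\lambda,\qquad\alpha(y)=\sum_xq(x)p(y|x)^{1/(1+\lambda)}.$$
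The optimality conditions for $q$ [10, Theorem 5.6.5] say that $V$ is a channel. Let $s\in(0,1]$ be the maximal correlation between $X$ and $Y$ under $q\times V$. The next theorem is proved in Appendix C.

**Theorem 2.** *In this setting, if*
$$\rho>\frac{\lambda^2(1-s^2)}{1+\lambda s^2},\tag{3}$$
*then $\underline{\mathcal E}(\rho)>E_s(\rho)$. Condition (3) holds whenever $\rho\ge1$. It also holds for every BSC with crossover probability in $(0,1/2)$ and every $\rho$ for which $\lambda\le1$.*

This confirms, for DMC's, the improvement suggested in [4]. It can occur for the mean square error. For example, the $16$-ary erasure channel with $\epsilon=1/2$ has $\lambda\le1$ for all $\rho\le2.8$. Theorems 1 and 2 together show that, at their respective critical moments, separation is optimum for these BEC's and is not optimum for any BSC.

## 5 Example: The Pentagon Channel

When the zero-error capacity is positive, a simpler converse can be tight. It adapts the method of Lovász [13], with orthogonality relaxed as in Dalai's umbrella bound [14]. Let $\omega(x,x')=\sum_y\min\{p(y|x),p(y|x')\}$. The proof is in Appendix D.

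**Theorem 3.** *Suppose that there are unit vectors $\{v_x\}$ and $v_*$ such that $\langle v_x,v_*\rangle\ge\vartheta^{-1/2}$ and $|\langle v_x,v_{x'}\rangle|\le\omega(x,x')^{1/\rho}$ for all $x,x'$. Then $\overline{\mathcal E}(\rho)\le\rho\ln\vartheta$.*

In the pentagon channel, the output is $x$ or $x+1$ modulo 5, each with probability $1/2$. Lovász's vectors have $\vartheta=\sqrt5$. Their inner product is $(\sqrt5-1)/2$ for adjacent inputs and zero for non-adjacent ones. Shannon's zero-error code [15], of size $5^{\lfloor n/2\rfloor}$, matches the resulting bound. Hence
$$\mathcal E(\rho)=\frac\rho2\ln5\qquad\text{for all}\quad\rho\ge\frac{\ln2}{\ln[(1+\sqrt5)/2]}=1.4404\ldots$$
In particular, $\mathcal E(2)=\ln5$. The upper bound of [1] here is $\ln6.25$.

## 6 Extension to the Multidimensional Case

Let $\mathbf U$ be uniform on $[-1/2,+1/2]^d$, with the criterion $\sum_i\mathbf E|\hat U_i-U_i|^\rho$. In [1], the *bounds* were shown to depend on $\rho$ and $d$ only through $\rho/d$. The same holds for the upper and lower exponents themselves.

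To see this, start from a $d$-dimensional system with moment $\rho$, or from a scalar system with moment $\rho/d$, whose risk is at most $e^{-nE}$. Fix $k$ and let $L=\lceil e^{nE/(k\rho)}\rceil$. Apply Lemma 1 of Appendix A to each coordinate in the first case, and with $L^d$ in place of $L$ in the second. Either way we get a code with $k$ digits, each of $L^d$ values, whose first $j$ digits are decoded with error probability $O(L^{j\rho}e^{-nE})$.

Such a code can carry the base-$L$ digits of a vector, or the base-$L^d$ digits of a scalar. In both problems, its risk is at most a constant times
$$\sum_{j=1}^kL^{-(j-1)\rho}L^{j\rho}e^{-nE}+L^{-k\rho}=O\big(e^{-nE(1-1/k)}\big).$$
Letting $k\to\infty$ proves the assertion. For instance, the mean square error exponent of a four-dimensional parameter over the BEC with $\epsilon=0.9$ is exactly $\frac13\ln(20/19)$.

## Appendix A

*Proof of Theorem 1.* Achievability is (1) with $\lambda=1$. By monotonicity in $\rho$, it suffices to prove the converse for $\rho=\rho_\gamma$ with $0<16\gamma\le1-\rho$. Then $\gamma<1/20$ and $a>0$. We must show that $\overline{\mathcal E}(\rho)\le\rho R_\gamma$. The input alphabet is taken to be $\{-1,+1\}$.

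### A.1 Two general lemmas

**Lemma 1.** *Suppose that $\mathbf E|\hat U-U|^\rho=\mathcal D$. For all positive integers $L$ and $k$, there is a code with a uniform message $M\in\{0,\ldots,L-1\}^k$, and a decoder $\hat M$, such that*
$$\Pr\{\hat M^j\ne M^j\}\le2^\rho(2L)^{j\rho}\mathcal D,\qquad1\le j\le k.$$

*Proof.* Place message $m$ at the point $\sum_j2m_j(2L)^{-j}$, and shift all points by a common amount modulo 1. Averaging over the shift shows that, for some shift, the average risk at these points is at most $\mathcal D$. Points with different prefixes of length $j$ are at least $(2L)^{-j}$ apart. Decode to the point nearest to $\hat U$ and apply Markov's inequality. ∎

**Lemma 2.** *Let $\mathbf X$ be any random binary vector of length at most $n$. Let $\mathbf W$ be its output from a product channel whose factors come from a fixed finite set of DMC's of positive capacity. Let $f_i(x,w)$ be uniformly bounded functions, which may depend on $W^{i-1}$. Then*
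$$\sum_i\big(f_i(X_i,W_i)-\mathbf E[f_i(X_i,W_i)|W^{i-1}]\big)$$
*has second moment $O(n)$, uniformly in the law of $\mathbf X$.*

*Proof.* Choose bounded functions $e_i$ with $\mathbf E[e_i(W_i)|X_i]=X_i$. Write $\mathbf E[f_i|\mathbf X,W^{i-1}]=A_i+B_iX_i$, where $A_i$ and $B_i$ depend only on $W^{i-1}$. The $i$-th summand equals
$$\big[f_i-A_i-B_ie_i(W_i)\big]+B_i\big[e_i(W_i)-\mathbf E(X_i|W^{i-1})\big].$$
The first terms are bounded martingale differences for the filtration generated by $(\mathbf X,W^i)$. The second terms are bounded martingale differences for that generated by $W^i$. ∎

### A.2 Single-letter ingredients

Let
$$\zeta=\frac{1-\gamma}{1+\gamma},\qquad\theta_*=\frac{2a}{1+c}=1-\frac\epsilon\zeta,\qquad g=\ln(1+\gamma)-(1+\rho)\phi(\sqrt\gamma).$$
For $b\in[-1,1]$ and $x=\pm1$, put $\tau=|b|(1-\gamma|b|)/(1-\gamma b^2)$ and
$$\theta(b,x)=\begin{cases}\theta_*/(1+\epsilon\tau),&bx>0,\\ \theta_*,&bx\le0,\end{cases}\qquad\quad\epsilon(b,x)=\frac{\epsilon}{1-\theta(b,x)}\le\zeta.$$
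Define
$$F(b)=\sum_x\frac{1+bx}2D\big(a\|\theta(b,x)\big),\qquad\Delta(b)=\frac12\sum_x\ln\frac{\zeta}{\epsilon(b,x)}=\frac12\ln\frac{1+\zeta\tau}{1+\epsilon\tau},$$
$$\delta(\mu)=\frac{(1-\gamma)(1-\mu^2)}{2(1-\gamma\mu^2)},\qquad\Psi_b(\mu)=\Delta(b)\delta(\mu)+g(1-\mu^2)\Big(1+\frac{\mu^2}4\Big).$$

We use three *test channels*. The first is the BSC $v(w|x)=(1+\sqrt\gamma\,wx)/2$. The other two are Z-channels, one for each $x_0=\pm1$. Such a channel outputs 1 with probability $1-\zeta$ when $x=x_0$, and outputs 0 in all other cases.

The next two lemmas are calculations, carried out in Appendix B.

**Lemma 3.** *For every $b$, the function $\Psi_b$ is concave, and*
$$F(b)+(1-a)\Psi_b(b)\le\rho a\,h(b).$$

**Lemma 4.** *Let $v$ be a test channel and let $\pi$ be an input law with mean $\mu$ and output law $\pi v$. There exist a conditional distribution $q(w|x,x')$ and a function $\iota(x,w)\le\ln[v(w|x)/(\pi v)(w)]$ such that, for every $b$,*
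$$\psi(x,x',w)=1\{x\ne x'\}\ln\frac1{\epsilon(b,x)}+\ln\frac{v(w|x)}{q(w|x,x')}-\rho\,\iota(x,w)$$
*has the following properties.*

1. *It is bounded, uniformly in $\mu$ and $b$.*
2. *For each $w$, $\psi(+,+,w)+\psi(-,-,w)\le\psi(+,-,w)+\psi(-,+,w)$.*
3. *Its mean under $\pi(x)v(w|x)\pi(x'|w)$ is at most $\Psi_b(\mu)$.*

Here $\pi(x'|w)$ is the posterior. For the output $w=1$ of a Z-channel, only $x=x'=x_0$ can occur, and we extend $\psi(\cdot,\cdot,1)$ as a constant.

### A.3 First stage: the revealed symbols

Suppose that $\overline{\mathcal E}(\rho)>\rho R_\gamma$, and choose $R_\gamma<R<R'<\overline{\mathcal E}(\rho)/\rho$. Let $\eta=\rho(R'-R)/2$, fix $k$ with $(1+\rho)R/k<\eta$, and let $L=\lceil e^{nR/k}\rceil$. By Lemma 1, for infinitely many $n$ there is a code $\mathbf x(m)$ with
$$\Pr\{\hat M^{j+1}\ne M^{j+1}\}\le L^{-\rho(k-j)-1}e^{-n\eta},\qquad0\le j<k.\tag{A.1}$$
All limits below are taken along these $n$.

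Let the set $S$ contain each coordinate independently with probability $a$, independently of $M$. Denote its law by $Q_a$. For each level $j$, let $b_i$ be the average of $x_i(m')$ over all $m'$ that share the prefix $m^j$ and whose codewords agree with $\mathbf x(m)$ on $S\cap\{1,\ldots,i-1\}$. Thus $b_i$ is the posterior mean of $X_i$, given the prefix and the previously revealed symbols. We suppress its dependence on $j$, $m$ and $S$.

For each $j$, we realize the *true* channel as follows, when $m$ is sent. For $i=1,\ldots,n$ in turn, put $i$ in $S$ with probability $\theta(b_i,x_i)$. If $i\notin S$, put it in a second set $T$ with probability $1-\epsilon(b_i,x_i)$. Erase the coordinates outside $S\cup T$. Whatever the past, each coordinate is erased with probability exactly $\epsilon$, so this is the BEC. Call this law $P_j$, and let
$$e_j(m,S)=P_j\{\hat M^{j+1}\ne m^{j+1}\mid m,S\}.$$

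Call $(m,S)$ *good* if $\big||S|-an\big|\le n^{2/3}$ and the following hold for every $j<k$:

1. $e_j(m,S)\,P_j(S|m)/Q_a(S)\le nL^{-\rho(k-j)-1}e^{-n\eta}$.
2. $\ln[Q_a(S)/P_j(S|m)]\le\sum_iF(b_i)+n^{2/3}$.
3. At most $L^{k-j}\exp\{-a\sum_ih(b_i)+n^{2/3}\}$ messages with prefix $m^j$ have codewords that agree with $\mathbf x(m)$ on $S$.
4. $\sum_{i\notin S}\big[\Psi_{b_i}(b_i)+\Psi_{b_i}'(b_i)(x_i-b_i)\big]\le(1-a)\sum_i\Psi_{b_i}(b_i)+n^{2/3}$.

When $M$ is uniform and $S\sim Q_a$, the pair is good with probability tending to one. Condition 1 follows from (A.1) and Markov's inequality. Conditions 2 and 4 follow from Lemma 2, applied given $M^j$ to the erasure channel that reveals $S$. For condition 3, the fraction of agreeing messages is $\prod_{i\in S}(1+b_ix_i)/2$. Its logarithm differs from $-a\sum_ih(b_i)$ by a martingale whose increments have bounded variance.

Consequently, there are a set $S$ and a collection $\mathcal G$ of messages, all good with $S$ and all having the same symbols on $S$, such that
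$$|\mathcal G|\ge\tfrac12L^k2^{-|S|}\ge\exp\{n(R-a\ln2)-o(n)\}.\tag{A.2}$$
Fix them. For a prefix $\nu$ of length $j$, let $\mathcal G_\nu$ be the set of members of $\mathcal G$ with that prefix. The sequence $(b_i)$ of level $j$ is the same for all members of $\mathcal G_\nu$. Put
$$A_\nu=\sum_{i=1}^n\big[\rho a\,h(b_i)-F(b_i)\big].$$
For every $m\in\mathcal G_\nu$, conditions 1–3 give
$$e_j(m,S)\le L^{-1}|\mathcal G_\nu|^{-\rho}\exp\{-A_\nu-n\eta+o(n)\},\tag{A.3}$$
while condition 4 and Lemma 3 give
$$\sum_{i\notin S}\big[\Psi_{b_i}(b_i)+\Psi_{b_i}'(b_i)(x_i(m)-b_i)\big]\le A_\nu+o(n).\tag{A.4}$$

### A.4 Second stage: induction on the digits

Let $H_j$ be the supremum of $H(M|\mathbf W)$ over

- all prefixes $\nu$ of length $j$ with $\mathcal G_\nu$ nonempty,
- all distributions of $M$ on $\mathcal G_\nu$, and
- all assignments of a test channel $v_i$ to each $i\notin S$.

Here $\mathbf W$ is the output of the product channel $v=\prod_{i\notin S}v_i$ with input $\mathbf X=\mathbf x(M)$.

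**Claim.** $H_j=o(n)$ for $j=k,k-1,\ldots,0$.

The claim implies the theorem. Take $j=0$, let $M$ be uniform on $\mathcal G$, and use the BSC in every coordinate. Then $\ln|\mathcal G|\le(n-|S|)\phi(\sqrt\gamma)+o(n)$. With (A.2), this gives $R\le R_\gamma$, a contradiction.

Clearly $H_k=0$. Assume that $H_{j+1}=o(n)$ but $H_j\ne o(n)$. Since $H(M|\mathbf W)\le H(M_{j+1}|\mathbf W)+H_{j+1}$, there is a $\beta>0$ such that, along a subsequence, some choice of prefix, distribution and test channels has
$$H(M_{j+1}|\mathbf W)\ge3\beta\ln L.\tag{A.5}$$

Define a joint law $Q$ as follows. Given $\mathbf W$, let $M'$ be an independent copy of $M$, with codeword $\mathbf X'$. Given $(M,M')$, and independently of $\mathbf W$, form $T$ by including each $i\notin S$ with $X_i=X_i'$ independently with probability $1-\epsilon(b_i,X_i)$. The law $Q$ is symmetric in $M$ and $M'$, and the two codewords agree on $S\cup T$.

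Let $\mu_i=\mathbf E[X_i|W^{i-1}]$, and let $q_i$, $\iota_i$ and $\psi_i$ be given by Lemma 4 for $(v_i,\mu_i,b_i)$. From now on, sums and products run over $i\notin S$, and "typically" means with $Q$-probability tending to one.

*Step 1: the sum of the $\psi_i$.* Let $\xi_i=X_i-\mathbf E[X_i|W^i]$ and $\xi_i'=X_i'-\mathbf E[X_i|W^i]$. As the inputs are binary,
$$\psi_i(X_i,X_i',W_i)=\psi_{i0}+\psi_{i1}\xi_i+\psi_{i2}\xi_i'-\psi_{i3}\xi_i\xi_i',$$
where the coefficients are bounded functions of $W^i$. By Lemma 4, $\psi_{i3}\ge0$ and $\mathbf E[\psi_{i0}|W^{i-1}]\le\Psi_{b_i}(\mu_i)$.

Put $\Gamma=\sum_i\psi_{i3}\xi_i\xi_i'$. Apply Lemma 2 to $(\mathbf X,\mathbf W)$ and to $(\mathbf X',\mathbf W)$, which have the same law. Typically,
$$\sum_i\psi_i\le\sum_i\Psi_{b_i}(\mu_i)-\Gamma+o(n).$$
Bound each concave function $\Psi_{b_i}$ by its tangent at $b_i$. The slopes are bounded, so by Lemma 2 we may replace $\mu_i$ by $X_i$ in the tangents at a cost of $o(n)$. By (A.4), typically
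$$\sum_i\psi_i\le A_\nu-\Gamma+o(n).\tag{A.6}$$

*Step 2: an error event of non-vanishing probability.* Let $\mathcal A$ be the set of pairs $(m,\mathbf w)$ with $Q\{M_{j+1}=m_{j+1}|\mathbf w\}\le L^{-\beta}$. We have
$$H(M_{j+1}|\mathbf W)\le\beta\ln L+Q(\mathcal A)\ln L+1,$$
so (A.5) gives $Q(\mathcal A)\ge\beta$ for large $n$.

Let $\mathcal B$ be the event that both $(M,\mathbf W)$ and $(M',\mathbf W)$ lie in $\mathcal A$. Conditional independence gives $Q(\mathcal B)\ge\beta^2$ and
$$\mathbf E[\Gamma1_{\mathcal B}]=\sum_i\mathbf E\big[\psi_{i3}\,\big(\mathbf E[\xi_i1_{\mathcal A}|\mathbf W]\big)^2\big]\ge0.$$
Since $\Gamma\le Kn$ for a constant $K$, it follows that
$$Q\{\mathcal B,\ \Gamma\ge-n\eta/2\}\ge\frac{\beta^2\eta}{2K+\eta}.$$
Also $Q\{\mathcal B,\ M_{j+1}=M_{j+1}'\}\le L^{-\beta}\to0$. Hence the symmetric event $\{\Gamma\ge-n\eta/2,\ M_{j+1}\ne M_{j+1}'\}$ has probability bounded away from zero.

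On this event, a decoder that sees the common symbols on $S\cup T$ errs for at least one of the two messages. By symmetry, there is a $\beta'>0$ with
$$Q\{\Gamma\ge-n\eta/2,\ \hat M^{j+1}\ne M^{j+1}\}\ge\beta'.\tag{A.7}$$

*Step 3: the likelihood ratio.* By Bayes' rule,
$$\frac{Q(T|M)}{P_j(T|M,S)}=\frac{Q(T|M,M')}{P_j(T|M,S)}\cdot Q(M'|M)\cdot\frac1{Q(M'|M,T)}.\tag{A.8}$$
The first factor equals $\prod_{i:X_i\ne X_i'}1/\epsilon(b_i,X_i)$.

For the second factor, $\prod_iq_i(w_i|X_i,X_i')$ is a probability distribution on $\mathbf w$ for each $(M,M')$. By Markov's inequality, it typically does not exceed $nQ(\mathbf W|M,M')$. Therefore, typically,
$$Q(M'|M)=\frac{v(\mathbf W|\mathbf X)\,Q(M'|\mathbf W)}{Q(\mathbf W|M,M')}\le n\prod_i\frac{v_i(W_i|X_i)}{q_i(W_i|X_i,X_i')}.$$

The third factor is where the induction hypothesis enters. Given $M$ and $M_{j+1}'$, the message $M'$ has some distribution on a set $\mathcal G_{\nu'}$, where $\nu'$ has length $j+1$. The set $T$ is the output of a product of Z-channels with input $\mathbf X'$. The $i$-th of these fires with probability $1-\epsilon(b_i,X_i)\ge1-\zeta$ when $X_i'=X_i$, and never otherwise. Random thinning turns them into test channels, so
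$$H(M'|M_{j+1}',M,T)\le H_{j+1}=o(n).$$
By Markov's inequality, typically $Q(M'|M_{j+1}',M,T)\ge e^{-o(n)}$. Typically also $Q(M_{j+1}'|M,T)\ge1/(nL)$. Thus the third factor is typically at most $Le^{o(n)}$.

Finally, typically
$$\sum_i\iota_i\le\ln\frac{Q(M|\mathbf W)}{Q(M)}\le\ln\frac1{Q(M)}\le\ln(n|\mathcal G_\nu|).$$
Combining these bounds with (A.6) and (A.8), we find that typically
$$\frac{Q(T|M)}{P_j(T|M,S)}\le L\exp\Big\{\sum_i(\psi_i+\rho\iota_i)+o(n)\Big\}\le L|\mathcal G_\nu|^\rho\,e^{A_\nu-\Gamma+o(n)}.\tag{A.9}$$

*Step 4: change of measure.* By (A.7), (A.9) and (A.3),
$$\beta'-o(1)\le L|\mathcal G_\nu|^\rho\,e^{A_\nu+n\eta/2+o(n)}\max_{m\in\mathcal G_\nu}e_j(m,S)\le e^{-n\eta/2+o(n)}.$$
This is impossible for large $n$. The claim follows, and with it Theorem 1. ∎

## Appendix B

*Proofs of Lemmas 3 and 4.* We use throughout that $\gamma<1/20$, $\zeta>19/21$, $0.245<\rho<1$ and $0\le\Delta(b)\le\frac12\ln\frac43<0.144$. From $\ln(1+\gamma)\ge\gamma-\gamma^2/2$ and $\phi(\sqrt\gamma)\le\gamma/2+\gamma^2/10$, we get
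$$g\ge\frac{(1-\rho)\gamma}2-0.7\gamma^2\ge7\gamma^2.\tag{B.1}$$

### B.1 Proof of Lemma 3

The power series of $\Psi_b(\mu)$ is even, and all its non-constant coefficients are nonpositive. So $\Psi_b$ is concave.

Let $D_*=D(a\|\theta_*)=\ln(1+c)-a\ln2-(1-a)\ln(1+\gamma)$. By (2), $D_*+(1-a)g=\rho a\ln2$. The series of $\phi$ gives $\phi(b)/\ln2\le\frac34b^2+\frac14b^4$, that is,
$$(1-b^2)(1+b^2/4)\le h(b)/\ln2.$$
It therefore suffices to prove, for $b\ge0$, that
$$F(b)+(1-a)\Delta(b)\delta(b)\le D_*\,h(b)/\ln2.\tag{B.2}$$

We have $(1-a)\delta(b)=(1+b)(1-c)(1-\tau)/2$ and $a=\frac{1-c}2(\frac1\epsilon-\frac1\zeta)$. So the left side of (B.2) equals
$$D_*-\frac{(1+b)(1-c)}4\Big[\Big(\frac1\zeta+\tau\Big)\ln(1+\zeta\tau)-\Big(\frac1\epsilon+\tau\Big)\ln(1+\epsilon\tau)\Big].$$
Differentiating twice shows that the bracket is $(\zeta-\epsilon)G(\tau)$, where
$$G(\tau)=\int_0^\tau\frac{(\tau-r)\,dr}{(1+\zeta r)(1+\epsilon r)}.$$
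At $b=1$ we have $\tau=1$, $\theta(1,+1)=a$ and $\delta=0$, so the left side of (B.2) vanishes. Thus (B.2) is equivalent to
$$\frac{1+b}2\cdot\frac{G(\tau)}{G(1)}\ge\frac{\phi(b)}{\ln2}.\tag{B.3}$$

The ratio $G(\tau)/G(1)$ is the mean of the nonincreasing function $(\tau-r)_+/(1-r)$ under a density proportional to $(1-r)/[(1+\zeta r)(1+\epsilon r)]$. Increasing $\epsilon$ multiplies this density by a decreasing function, and so raises the mean. We may therefore put $\epsilon=1/2$ in $G$. Evaluating at $\zeta=19/21$,
$$G(1)\le\tfrac{42}{17}\big[\tfrac{40}{19}\ln\tfrac{40}{21}-3\ln\tfrac32\big]<0.3463<\tfrac12\ln2.$$

*The case $b\le0.9$.* Jensen's inequality gives $G(\tau)\ge\tau^2/[2(1+\tau/3)(1+\tau/6)]$. Since $b-\tau=\gamma b^2(1-b)/(1-\gamma b^2)$, we have $\tau\le b$ and $\tau^2\ge b^2[1-0.11b(1-b)]$.

The function $[2\phi(b)/b^2-1]/b$ is increasing, and $\phi(0.9)<0.4947$. Hence $\phi(b)\le\frac{b^2}2(1+\frac b4)$. So (B.3) follows from
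$$(1+b)[1-0.11b(1-b)]\ge\Big(1+\frac b3\Big)\Big(1+\frac b6\Big)\Big(1+\frac b4\Big).$$
The difference of the two sides is at least $b(0.14-0.181b+0.096b^2)\ge0$.

*The case $b\ge0.9$.* Since $G(\tau)/\tau^2$ is decreasing and $1-\tau\le(1-b)/(1-\gamma)$, the left side of (B.3) is at least
$$(1+b)\tau^2/2\ge1-2.61(1-b).$$
By convexity of $\phi$, the right side is at most $1-2.86(1-b)$. ∎

### B.2 Proof of Lemma 4

Let $\ell=\ln(1/\zeta)$ and write $\psi=1\{x\ne x'\}\ln[\zeta/\epsilon(b,x)]+\chi$, where
$$\chi=\ell\,1\{x\ne x'\}+\ln\frac{v(w|x)}{q(w|x,x')}-\rho\,\iota(x,w).$$
The first term of $\psi$ has properties 1 and 2, and its mean is $\Delta(b)\Pr\{X\ne X'\}$.

*The BSC.* Take $\iota=\ln[v(w|x)/(\pi v)(w)]$ and
$$q(w|x,x')=\frac{v(w|x)v(w|x')}{(\pi v)(w)\,\kappa(x,x')},\qquad\kappa(x,x')=\frac{1+\gamma xx'-\gamma\mu(x+x')}{1-\gamma\mu^2}.$$
Then $\Pr\{X\ne X'\}=\delta(\mu)$, and
$$\chi=\ln\frac{1+\gamma-\gamma\mu(x+x')}{1-\gamma\mu^2}-\iota(x',w)-\rho\,\iota(x,w).$$
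This is bounded, and it has property 2 by concavity of the logarithm. The mean of $\iota$ is $\phi(\sqrt\gamma)-\phi(\sqrt\gamma\mu)\ge(1-\mu^2)\phi(\sqrt\gamma)$. By Jensen's inequality,
$$\mathbf E\chi\le f(\mu^2)-(1+\rho)(1-\mu^2)\phi(\sqrt\gamma),\qquad f(r)=\ln\frac{1+\gamma-2\gamma r}{1-\gamma r}.$$
Now $f(1)=0$ and $-f''\le4\gamma^2/(1-\gamma)^2-\gamma^2\le3.5\gamma^2$. Hence
$$f(r)\le(1-r)\ln(1+\gamma)+1.75\gamma^2r(1-r).$$
With (B.1), this yields $\mathbf E\chi\le g(1-\mu^2)(1+\mu^2/4)$, which gives property 3.

*The Z-channels.* By symmetry, let $x_0=+1$. Put $t=1-\zeta$, $\alpha=(1+\mu)/2$ and $\bar\alpha=1-\alpha$. Take $q(1|+,+)=t(1+\zeta\bar\alpha)$, and $q(0|x,x')=1$ for the other pairs. Let $\iota(x,0)$ be the exact information density, and let $\iota(+,1)=\bar\alpha+\bar\alpha^2/2\le\ln(1/\alpha)$. The possible triples are as follows.

| $(x,x',w)$ | probability | $\chi+\rho\iota$ |
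|---|---|---|
| $(+,+,1)$ | $\alpha t$ | $-\ln(1+\zeta\bar\alpha)$ |
| $(+,+,0)$ | $\alpha^2\zeta^2/(1-\alpha t)$ | $-\ln(1-t\bar\alpha)$ |
| $(-,+,0)$ | $\alpha\bar\alpha\zeta/(1-\alpha t)$ | $\ell$ |
| $(+,-,0)$ | $\alpha\bar\alpha\zeta/(1-\alpha t)$ | $0$ |
| $(-,-,0)$ | $\bar\alpha^2/(1-\alpha t)$ | $0$ |

Properties 1 and 2 follow, since $-\ln(1-t\bar\alpha)\le\ell$.

Use $\ln(1+r)\ge r-r^2/2$, $-\ln(1-r)\le r/(1-r)$ and $(1-\alpha t)(1-t\bar\alpha)\ge\zeta$. The first two rows then contribute at most $-t\zeta\alpha\bar\alpha^2/2$ to the mean, and the third contributes at most $\ell\alpha\bar\alpha$. The contribution of $w=0$ to $\mathbf E\iota$ is nonnegative, so $\mathbf E\iota\ge t\alpha\bar\alpha(1+\bar\alpha/2)$. Also,
$$\Pr\{X\ne X'\}-\delta(\mu)=\frac{2\alpha\bar\alpha(1-\gamma)\gamma\mu(1-\mu)}{(1-\gamma\mu)(1-\gamma\mu^2)}\le2.11\,\alpha\bar\alpha\,\gamma\mu_+(1-\mu),$$
where $\mu_+=\max\{\mu,0\}$. After division by $\alpha\bar\alpha=(1-\mu^2)/4$, property 3 follows from
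$$\ell-\rho t-4g\le\Big[\frac{(\rho+\zeta)t}4-0.31\gamma\mu_+\Big](1-\mu)+g\mu^2.\tag{B.4}$$

Since $\ell\le2\gamma+0.04\gamma^2$ and $t\ge2\gamma-2\gamma^2$, (B.1) bounds the left side of (B.4) by $5\gamma^2$. Since $(\rho+\zeta)t/4\ge0.54\gamma$ and $\gamma\ge20\gamma^2$, the right side is at least
$$\gamma^2\big[(10.8-6.2\mu_+)(1-\mu)+7\mu^2\big]\ge5.3\gamma^2.$$
This proves (B.4). ∎

## Appendix C

*Proof of Theorem 2.* For any input laws $q_1,q_2$ and any channel $V'$,
$$D(V'\|p|q_1)+\lambda I(q_1,V')\ge E_0(\lambda,q_2)-(1+\lambda)D(q_1\|q_2).\tag{C.1}$$
Indeed, under the joint law $P=q_1\times V'$, the left side plus $(1+\lambda)D(q_1\|q_2)$ equals
$$\mathbf E\Big[\ln P(Y)+(1+\lambda)\ln\frac{P(X|Y)}{q_2(X)p(Y|X)^{1/(1+\lambda)}}\Big].$$
Two applications of the log-sum inequality bound this from below by $E_0(\lambda,q_2)$.

Equality holds in (C.1) for $q_1=q_2=q$ and $V'=V$. As (C.1) is valid for all $\lambda>0$, it follows that $I(q,V)=\partial E_0(\lambda,q)/\partial\lambda$. By the optimality of $\lambda$, this derivative is $R$.

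*Choice of the layers.* Let $f(X)$ have zero mean and unit variance, and attain the maximal correlation. Thus $\varphi(Y)=\mathbf E[f(X)|Y]$ has second moment $s^2$ under $q\times V$. Let $B=\pm1$ be equiprobable, and given $B$, let $X$ have the law $q(1+\eta Bf)$, where $\eta>0$ is small. Under $V$,
$$I(X;Y|B)=R-\eta^2s^2/2+o(\eta^2).$$
With $\eta'=\eta/(1+\lambda s^2)$, we have
$$E_0(\lambda,q(1\pm\eta'f))=E_0(\lambda,q)-\ln\mathbf E(1\pm\eta'\varphi)^{1+\lambda}.$$
Apply (C.1) with $q_1=q(1\pm\eta f)$ and $q_2=q(1\pm\eta'f)$, and average over the sign. For every channel $V'(y|b,x)$, this gives
$$D(V'\|p|P_{BX})+\lambda I_{V'}(X;Y|B)\ge A,$$
where
$$A=(\lambda+\rho)R-\frac{\lambda(1+\lambda)}{1+\lambda s^2}\cdot\frac{\eta^2s^2}2+o(\eta^2).$$
Condition (3) is equivalent to $\lambda+\rho>\lambda(1+\lambda)/(1+\lambda s^2)$. For small $\eta$, we can therefore choose $r_2$ with
$$I_V(X;Y|B)<r_2<\min\{R,\ A/(\lambda+\rho)\}.$$
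Let $r_1=R-r_2$.

*The code.* Draw a random constant-composition superposition code with joint type tending to $P_{BX}$. It has $e^{nr_1}$ cloud centers, which carry the coarse digit of $U$, and $e^{nr_2}$ satellites per cloud, which carry the fine digit.

With $\hat I$ denoting empirical mutual information, decode the cloud with the largest score
$$\max\Big\{\hat I(\mathbf b;\mathbf y)-r_1,\ \max_{\mathbf x}\hat I(\mathbf b,\mathbf x;\mathbf y)-r_1-r_2\Big\},$$
a metric of the kind used in [12]. Then decode the satellite that maximizes $\hat I(\mathbf x;\mathbf y|\mathbf b)$.

By the method of types [11], for any $\mathbf y$ and $\sigma$, the probability that some wrong cloud scores at least $\sigma$ is at most $e^{-n\sigma+o(n)}$. The same argument applies within the correct cloud. So the two decoding steps achieve the exponents
$$E_1=\min_{V'}\Big\{D(V'\|p|P_{BX})+\max\big[0,\ I_{V'}(B;Y)-r_1,\ I_{V'}(B,X;Y)-r_1-r_2\big]\Big\},$$
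$$E_2=\min_{V'}\Big\{D(V'\|p|P_{BX})+\big[I_{V'}(X;Y|B)-r_2\big]_+\Big\}\ge A-\lambda r_2>\rho r_2.$$

The objective in $E_1$ is at least $D(V'\|p|P_{BX})+\lambda[I_{V'}(B,X;Y)-R]$. By (C.1) and strict convexity, this is at least $\rho R$, with equality only at $V'=V$. At that point the objective itself exceeds $\rho R$, because $D(V\|p|q)=\rho R$ and $I_V(B;Y)>r_1$. By compactness, $E_1>\rho R$.

The system has the estimation exponent $\min\{E_1,\ \rho r_1+E_2,\ \rho(r_1+r_2)\}$. After a small increase of $r_1$, all three terms exceed $\rho R$. This proves the first assertion.

*Verification of (3).* The right side of (3) is less than 1, which settles the case $\rho\ge1$. For the BSC, write its crossover probability as $[1-\tanh((1+\lambda)z)]/2$. Then $V$ is a BSC with $s=\tanh z$, and
$$R=\int_0^z\frac{r\,dr}{\cosh^2r}<\ln\cosh z.$$
Using $\tanh(\lambda r)\ge\lambda\tanh r$,
$$\rho R=D(V\|p|q)=(1-s^2)\int_0^{\lambda z}\frac{\tanh r\,dr}{1+s\tanh r}\ge\frac{\lambda^2(1-s^2)}{1+\lambda s^2}\ln\cosh z.$$
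Dividing by $R$ gives (3). ∎

## Appendix D

*Proof of Theorem 3.* Let $\mathcal D=\mathbf E|\hat U-U|^\rho$, and let $N=\lceil2\vartheta^n\rceil$. The conditional risk is at most $2\mathcal D$ on a set of parameter values of measure at least $1/2$. This set meets at least $2N$ of the $4N$ cells of a uniform partition. Hence it contains points $u_1,\ldots,u_N$ with $|u_i-u_j|\ge|i-j|/(4N)$.

For every output, the estimate is at least $|u_i-u_j|/2$ away from one of $u_i$ and $u_j$. Therefore,
$$4\mathcal D\ge\Big(\frac{|u_i-u_j|}2\Big)^\rho\prod_{l=1}^n\omega\big(x_l(u_i),x_l(u_j)\big).$$
Let $\mathbf v_i$ be the tensor product of the vectors assigned to the symbols of $\mathbf x(u_i)$. For $i\ne j$, the last inequality gives
$$|\langle\mathbf v_i,\mathbf v_j\rangle|\le\frac{8N(4\mathcal D)^{1/\rho}}{|i-j|}.$$
Projecting $\sum_i\mathbf v_i$ on $v_*^{\otimes n}$, we obtain
$$2\le N\vartheta^{-n}\le\frac1N\Big\|\sum_i\mathbf v_i\Big\|^2\le1+16N(4\mathcal D)^{1/\rho}(1+\ln N).$$
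Thus $\mathcal D\ge\exp\{-n\rho\ln\vartheta-o(n)\}$. ∎
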